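# A short proof of existence for the 3D stochastic Landau–Lifshitz–Gilbert–Maxwell system with full energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brzeźniak, Goldys and Li on the existence and regularity of weak martingale solutions to the three-dimensional stochastic Landau–Lifshitz–Gilbert equation coupled with Maxwell's equations. The exchange energy is replaced by its Moreau–Yosida envelope, which keeps the magnetization on the unit sphere. The proof needs no regularity of the boundary and gives an exponential moment of the energy.

## 1. Introduction

The Landau–Lifshitz–Gilbert equation describes the magnetization $M$ of a ferromagnet occupying a region $\mathcal D\subset\mathbb R^3$. The field $M$ has unit length. It is driven by an effective field $\rho$, which depends on the electromagnetic field through Maxwell's equations. Visintin [19] constructed weak solutions of the deterministic coupled system. Already without the coupling, weak solutions need not be unique [2].

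Thermal fluctuations are modelled, following Brown [5], by adding a noise to $\rho$. With the magnetic induction $B$ and the electric field $E$, the system becomes

$$
\begin{aligned}
dM&=\big[\lambda_1M\times\rho-\lambda_2M\times(M\times\rho)\big]dt+\sum_j\big[\lambda_1M\times h_j-\lambda_2M\times(M\times h_j)\big]\circ dW_j,\\
dB&=-\nabla\times E\,dt,\qquad dE=\big[\nabla\times(B-\overline M)-1_{\mathcal D}E-\overline f\,\big]dt,
\end{aligned}\tag{1.1}
$$

with the Neumann boundary condition for $M$. A bar denotes extension by zero outside $\mathcal D$.

For the exchange energy alone, martingale solutions were constructed by Brzeźniak, Goldys and Jegaraj [6], and through numerical schemes in [1, 3]. Goldys, Le and Tran [11] treated quasi-static Maxwell equations with one Wiener process. Lasarzik, Metzger and Reiter [15] recently obtained probabilistically strong solutions of the stochastic harmonic map flow, in a relaxed sense in which the constraint is only $|M|\le1$. The existence theorem for the full system (1.1) is due to Brzeźniak, Goldys and Li [7, Theorem 2.10], with an earlier version in Li's thesis [16]. Our purpose is to give a simpler proof of it.

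The proof in [7] uses Galerkin approximations. These leave the sphere, so the projections have to be carried through every nonlinear term, and the constraint is recovered only after the limit has been taken. We make three changes.

1. We replace the Neumann operator $A=-\Delta$ by its Yosida approximation $A_n=AJ_n$, where $J_n=(I+A/n)^{-1}$. The approximate system is an ordinary stochastic equation in a Hilbert space, and its solution has unit length. The identity
$$u\times A_nu=J_nu\times AJ_nu$$
gives the exchange term exactly its usual divergence form.
2. The dissipation controls the quadratic variation in the energy balance. A single random variable with an exponential tail therefore bounds the energy at all times.
3. We prove tightness only for that variable and for scalar coordinates of the solution. The drift then converges path by path.

As a result we need no fractional Sobolev spaces, no Aldous condition, no representation theorem for non-metric spaces, no Itô formula in a Gelfand triple and no uniform integrability arguments.

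Several ingredients are borrowed. The Moreau–Yosida approximation is classical [4], although we have not found it used for this problem. Approximations that keep the constraint go back to the lattice model of Sulem, Sulem and Bardos [17], and are used in [1, 3]. Smoothing the electromagnetic field to obtain an ordinary differential equation appears in [10, 13], for models without exchange energy. The exponential martingale bound is familiar from stochastic fluid equations, see for instance [12]. From [6, 7] we keep the compactness method, the use of $\int\eta|M|^2dx$ to check the constraint, the order of the two limits in $M\times(M\times\rho)$, the Riemann sums for the stochastic integral, and the identity for $\Delta M$. These steps are all proved below.

Section 2 states the problem and the theorem. Sections 3, 4 and 5 contain the approximation, its estimates and its tightness. The limit is constructed in Section 6 and is shown to solve the system in Section 7. Section 8 gives the remaining regularity, and Section 9 concludes. The Appendix states the textbook results that we use.

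## 2. The problem and the main result

**Assumption 2.1.** $\mathcal D\subset\mathbb R^3$ is a bounded open set.

**Notation 2.2.**

(1) We write $\mathbb L^p=L^p(\mathcal D;\mathbb R^3)$, $\mathbb H=\mathbb L^2$, $\mathbb V=H^1(\mathcal D;\mathbb R^3)$ and $\mathbb V_b=\mathbb V\cap\mathbb L^\infty$. The space $\mathbb V_b$ is dense in $\mathbb V$ by truncation, and the Leibniz rule holds for products of its elements.

(2) We put $\mathbb K=L^2(\mathbb R^3;\mathbb R^3)$ and $\mathbb Y=\{y\in\mathbb K:\nabla\times y\in\mathbb K\}$, with the graph norm. The curl maps $\mathbb K$ to $\mathbb Y^*$ by duality.

(3) The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote $L^2$ products and norms. A field on $\mathbb R^3$ is restricted to $\mathcal D$ when it is combined with a field on $\mathcal D$.

(4) The constants $C$ depend only on the data of Problem 2.4 and on their subscripts. They never depend on $n$, $j$ or $\omega$.

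**Definition 2.3 (Energy and effective field).** Given an anisotropy density $\varphi$, with gradient $\varphi'$, the total energy and the effective field are

$$
\mathcal E=\int_{\mathcal D}\varphi(M)\,dx+\tfrac12\big(\|\nabla M\|^2+\|B-\overline M\|^2+\|E\|^2\big),\qquad \rho=\Delta M+B-M-\varphi'(M).
$$

Here $\Delta M\in\mathbb V^*$ is the functional $w\mapsto-\langle\nabla M,\nabla w\rangle$, which encodes the Neumann condition. For $M\in\mathbb V_b$, the product $M\times\rho$ is the continuous functional on $\mathbb V$ given by

$$
\ell(M,B;w)=\langle B-\varphi'(M),w\times M\rangle-\sum_{i=1}^3\langle\partial_iM,\partial_iw\times M\rangle.\tag{2.1}
$$

For $w\in\mathbb V_b$ this is $\rho$ applied to $w\times M$. We write $M\times\rho\in\mathbb H$ when the functional is represented by an element of $\mathbb H$.

**Problem 2.4.** Solve (1.1) with initial value $(M_0,B_0,E_0)$, where

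$$
M_0\in\mathbb V,\quad |M_0|=1,\quad B_0,E_0\in\mathbb K,\quad f\in L^2_{\rm loc}([0,\infty);\mathbb H),\quad\varphi\in C^2(\mathbb R^3),\quad\lambda_1\in\mathbb R,\quad\lambda_2>0,
$$

and the $h_j\in\mathbb V_b$ satisfy

$$
\sum_{j\ge1}\kappa_j^2<\infty,\qquad\kappa_j:=\|h_j\|_{\mathbb L^\infty}+\|\nabla h_j\|.
$$

For $m,h\in\mathbb R^3$ put

$$
G(m)h=m\times(\lambda_1h-\lambda_2m\times h),\qquad G_j(m)=G(m)h_j,\qquad S(m)=\tfrac12\sum_jG_j'(m)G_j(m),
$$

where the prime is the derivative in $m$. As in [7], the Stratonovich term means

$$
\sum_j\int_0^tG_j(M)\circ dW_j=\int_0^tS(M)\,ds+\sum_j\int_0^tG_j(M)\,dW_j.
$$

Since $G$ is a polynomial, for $u,u'\in\mathbb H$ with $|u|,|u'|\le1$ we have

$$
\begin{aligned}
\|G_j(u)\|&\le C\kappa_j,&\|G_j(u)-G_j(u')\|&\le C\kappa_j\|u-u'\|,\\
\|S(u)\|&\le C,&\|S(u)-S(u')\|&\le C\|u-u'\|.
\end{aligned}\tag{2.2}
$$

**Definition 2.5.** A *weak martingale solution* consists of a filtered probability space $(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbb F},\tilde{\mathbb P})$, independent $\tilde{\mathbb F}$-Wiener processes $\tilde W_j$, and progressively measurable processes $\tilde M,\tilde B,\tilde E$ in $\mathbb V,\mathbb K,\mathbb K$, with $\tilde M$ taking values in $\mathbb V_b$. For all $u\in\mathbb V_b$, $y\in\mathbb Y$ and $t\ge0$ they must satisfy, almost surely,

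$$
\langle\tilde M(t)-M_0,u\rangle=\int_0^t\ell(\tilde M,\tilde B;\lambda_1u-\lambda_2u\times\tilde M)\,ds+\sum_j\int_0^t\langle G_j(\tilde M),u\rangle\circ d\tilde W_j,\tag{2.3}
$$

$$
\langle\tilde B(t)-B_0,y\rangle=-\int_0^t\langle\tilde E,\nabla\times y\rangle\,ds,\tag{2.4}
$$

$$
\langle\tilde E(t)-E_0,y\rangle=\int_0^t\Big(\langle\tilde B-\overline{\tilde M},\nabla\times y\rangle-\langle1_{\mathcal D}\tilde E+\overline f,y\rangle\Big)ds.\tag{2.5}
$$

Expanding $\ell$ in (2.3) gives the formula of [7, Definition 2.9].

**Theorem 2.6.** *Problem 2.4 has a weak martingale solution on $[0,\infty)$ with the following properties. Here $\tilde\rho$ is its effective field and $T>0$ is arbitrary.*

*(i) Almost surely $\tilde M\times\tilde\rho\in L^2(0,T;\mathbb H)$. There is $c_T>0$ such that*

$$
\tilde{\mathbb E}\exp\Big(c_T\sup_{t\le T}\big(\|\tilde M\|_{\mathbb V}^2+\|\tilde B\|^2+\|\tilde E\|^2\big)+c_T\int_0^T\|\tilde M\times\tilde\rho\|^2dt\Big)<\infty.
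$$

*In particular, $\tilde M\in L^{2r}(\tilde\Omega;L^\infty(0,T;\mathbb V))$ for all $r>0$, $\tilde B,\tilde E\in L^2(\tilde\Omega;L^2(0,T;\mathbb K))$, and $\tilde M\times\tilde\rho\in L^2(\tilde\Omega;L^2(0,T;\mathbb H))$. Moreover, $\Delta\tilde M\in L^1(\tilde\Omega;L^1(0,T;\mathbb L^1))$.*

*(ii) For every $t\ge0$, in $L^2(\tilde\Omega;\mathbb H)$,*

$$
\tilde M(t)=M_0+\int_0^t\big[\lambda_1\tilde M\times\tilde\rho-\lambda_2\tilde M\times(\tilde M\times\tilde\rho)\big]ds+\sum_j\int_0^tG_j(\tilde M)\circ d\tilde W_j.\tag{2.6}
$$

*Almost surely, the integrated forms of the Maxwell equations in (1.1) hold in $\mathbb Y^*$ for every $t\ge0$.*

*(iii) Almost surely, for every $t\ge0$, $|\tilde M(t,x)|=1$ for a.e. $x\in\mathcal D$.*

*(iv) Almost surely, $\tilde M\in C^\theta([0,T];\mathbb H)$ for every $\theta\in(0,\frac12)$.*

**Remark 2.7.** This contains [7, Theorem 2.10]. There it is assumed in addition that $\partial\mathcal D$ is $C^2$, that $\sum_j\|h_j\|_{\mathbb L^\infty}<\infty$, that $\varphi\in C_0^2(\mathbb R^3;\mathbb R^+)$ and that $\nabla\cdot B_0=0$. The last condition propagates in time, as one sees by taking gradients for $y$ in (2.4). A force given only on $[0,T]$ can be extended by zero.

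**Remark 2.8.** Signs vary between the displays of [7]. We use those of its Definition 2.9 and Theorem 2.10. The proof is unchanged if the two constants in the noise coefficients $G_j$ are replaced by arbitrary real numbers.

## 3. Yosida approximation

For $u\in\mathbb H$ and $n\ge1$ define

$$
[u]_n^2=\min_{v\in\mathbb V}\big(\|\nabla v\|^2+n\|u-v\|^2\big).\tag{3.1}
$$

By the Lax–Milgram lemma there is a unique minimizer $v=J_nu$. The operator $J_n$ is linear and bounded on $\mathbb H$. With $A_n=n(I-J_n)$, the Euler–Lagrange equation reads

$$
\langle A_nu,w\rangle=\langle\nabla J_nu,\nabla w\rangle,\qquad w\in\mathbb V.\tag{3.2}
$$

Writing $u'=J_nu'+(u'-J_nu')$, we get

$$
\langle A_nu,u'\rangle=\langle\nabla J_nu,\nabla J_nu'\rangle+n\langle u-J_nu,u'-J_nu'\rangle.
$$

Hence $A_n$ is symmetric, $\langle A_nu,u\rangle=[u]_n^2$ and $|\langle A_nu,u'\rangle|\le[u]_n[u']_n$. Also $[u]_n\le\|\nabla u\|$ for $u\in\mathbb V$.

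Let $\Pi$ be the nearest point projection of $\mathbb R^3$ onto the closed unit ball.

**Lemma 3.1.** *Let $u\in\mathbb H$ with $|u|\le1$, and let $v=J_nu$.*

*(a) $|v|\le1$.*

*(b) For $w\in\mathbb V_b$ we have $\langle u\times A_nu,w\rangle=\sum_i\langle\partial_iv,\partial_iw\times v\rangle$.*

*(c) $[G_j(u)]_n\le C\kappa_j(1+[u]_n)$ and $[G_j'(u)G_j(u)]_n\le C\kappa_j^2(1+[u]_n)$.*

*Proof.* (a) The map $\Pi$ is $1$-Lipschitz and $\Pi(u)=u$. Replacing $v$ by $\Pi(v)$ therefore increases neither term in (3.1). By uniqueness, $v=\Pi(v)$.

(b) Since $A_nu=n(u-v)$, we have $u\times A_nu=v\times A_nu$. By (a), $w\times v\in\mathbb V$, so (3.2) gives

$$
\langle v\times A_nu,w\rangle=\langle A_nu,w\times v\rangle=\sum_i\langle\partial_iv,\partial_iw\times v+w\times\partial_iv\rangle.
$$

The last term in each summand is orthogonal to $\partial_iv$.

(c) Both functions have the form $\Phi(u,h_j)$, where $\Phi$ is a polynomial that is homogeneous of degree $k=1$ or $k=2$ in its second argument. Because $|u|,|v|\le1$,

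$$
|\nabla\Phi(v,h_j)|\le C\big(\kappa_j^k|\nabla v|+\kappa_j^{k-1}|\nabla h_j|\big),\qquad|\Phi(u,h_j)-\Phi(v,h_j)|\le C\kappa_j^k|u-v|.
$$

Using $\Phi(v,h_j)$ as a competitor in (3.1) gives $[\Phi(u,h_j)]_n^2\le C\kappa_j^{2k}(1+[u]_n^2)$. ∎

For the Maxwell equations, let $P_n$ be the orthogonal projection in $\mathbb K$ whose Fourier symbol is the indicator of the ball of radius $n$. Put $\mathbb Y_n=P_n\mathbb K$, with the $L^2$ norm. Then $P_n\to I$ strongly, and $\|y\|_{L^\infty}\le Cn^{3/2}\|y\|$ for $y\in\mathbb Y_n$. The operator $R_n=\nabla\times P_n$ is bounded and symmetric on $\mathbb K$, with range in $\mathbb Y_n$. For $y\in\mathbb Y$ we have $R_ny=P_n(\nabla\times y)$.

Fix independent Wiener processes $W=(W_j)$ on a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfying the usual conditions.

**Problem 3.2.** With

$$
\rho_n=-A_nM_n+B_n-M_n-\varphi'(M_n),\qquad Z_n=M_n\times\rho_n,
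$$

and with initial value $(M_0,P_nB_0,P_nE_0)$, solve

$$
dM_n=\big[\lambda_1Z_n-\lambda_2M_n\times Z_n+S(M_n)\big]dt+\sum_jG_j(M_n)\,dW_j,\tag{3.3}
$$

$$
dB_n=-R_nE_n\,dt,\qquad dE_n=\big[R_n(B_n-\overline{M_n})-P_n(1_{\mathcal D}E_n+\overline f)\big]dt.\tag{3.4}
$$

**Lemma 3.3.** *Problem 3.2 has a continuous adapted solution in $\mathbb H\times\mathbb Y_n\times\mathbb Y_n$ on $[0,\infty)$. Almost surely, for every $t$, it satisfies $|M_n(t)|=1$ a.e. in $\mathcal D$.*

*Proof.* Choose $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near the closed unit ball. Put $g=\chi G$ and $g_j(m)=g(m)h_j$. We omit the index $n$ on the unknowns and first solve (3.4) together with

$$
dM=\Big[g(M)\big(a-\varphi'(M)\big)+\tfrac12\sum_jg_j'(M)g_j(M)\Big]dt+\sum_jg_j(M)\,dW_j,\qquad a=nJ_n\Pi(M)+B.\tag{3.5}
$$

As functions of $m$, the maps $g\varphi'$, $g_j$ and $g_j'g_j$ are bounded and Lipschitz, with constants $C$, $C\kappa_j$ and $C\kappa_j^2$. The field $a\in\mathbb H$ is a Lipschitz function of $(M,B)$, and $\|a\|_{\mathbb L^\infty}\le n+Cn^{3/2}\|B\|$ by Lemma 3.1(a). Moreover,

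$$
\|g(M)a\|\le C\|a\|,\qquad\|g(M)a-g(M')a'\|\le C\big(\|a\|_{\mathbb L^\infty}\|M-M'\|+\|a-a'\|\big).
$$

So the drift has linear growth and is Lipschitz on bounded sets. Lemma A.1 gives a global solution.

For all $m,h\in\mathbb R^3$ we have $m\cdot g(m)h=0$. Differentiating $m\cdot g_j(m)=0$ in the direction $g_j(m)$ gives

$$
|g_j(m)|^2+m\cdot g_j'(m)g_j(m)=0.
$$

By these two identities, every term in Itô's formula for $\langle\eta M,M\rangle$ vanishes, for any bounded real function $\eta$. Let $\eta$ range over the indicators of cubes with rational vertices. It follows that almost surely $|M(t)|=|M_0|=1$ a.e., for every $t$.

Consequently $g(M)=G(M)$, $g_j'(M)=G_j'(M)$ and $a-\varphi'(M)=\rho_n+(n+1)M$. Since $G(M)M=0$, equation (3.5) is (3.3). ∎

## 4. A priori estimates

**Proposition 4.1.** *There are random variables $\Lambda_n\ge0$ with $\mathbb P(\Lambda_n>r)\le e^{-r}$ for all $r\ge0$, such that almost surely, for every $T$,*

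$$
\sup_{t\le T}\big([M_n]_n^2+\|B_n\|^2+\|E_n\|^2\big)+\int_0^T\|Z_n\|^2dt\le C_T(1+\Lambda_n).\tag{4.1}
$$

*Proof.* We omit the index $n$ on $M,B,E,Z$. Since $\varphi'(M)$ is bounded, we can leave the anisotropy out of the energy. Put

$$
H=B-\overline M,\qquad Y=1+\tfrac12\big([M]_n^2+\|H\|^2+\|E\|^2\big),\qquad q=A_nM-H=-\rho_n-\varphi'(M).
$$

Then $Y(0)\le C$, and $Y-1$ is a bounded quadratic form in $(M,B,E)$ whose gradient in $M$ is $q$. We apply Itô's formula. The curl terms $-\langle H,R_nE\rangle+\langle E,R_nH\rangle$ cancel, which leaves

$$
\begin{aligned}
dY={}&\langle q,\lambda_1Z-\lambda_2M\times Z\rangle\,dt+\Big(\langle q,S(M)\rangle+\tfrac12\sum_j\big([G_j(M)]_n^2+\|G_j(M)\|^2\big)\Big)dt\\
&-\langle E,1_{\mathcal D}E+\overline f\rangle\,dt+dN,\qquad\qquad dN=\sum_j\langle q,G_j(M)\rangle\,dW_j.
\end{aligned}
$$

For every $k\in\mathbb H$,

$$
\langle q,M\times k\rangle=\langle q\times M,k\rangle=\langle Z+M\times\varphi'(M),k\rangle.\tag{4.2}
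$$

We estimate the four terms in turn.

- Since $\rho_n\cdot Z=0$, we have $|\langle q,Z\rangle|\le C\|Z\|$. By (4.2) with $k=Z$, the first term is at most $-\lambda_2\|Z\|^2+C\|Z\|$.
- We have $|\langle q,u\rangle|\le[M]_n[u]_n+\|H\|\|u\|$. By Lemma 3.1(c) and (2.2), the second term is at most $CY$.
- The third term is at most $\|f\|^2$.
- By (4.2) with $k=\lambda_1h_j-\lambda_2M\times h_j$, we have $|\langle q,G_j(M)\rangle|\le C\kappa_j(1+\|Z\|)$.

Hence, with a constant $K>0$ independent of $n$,

$$
dY+\tfrac{\lambda_2}2\|Z\|^2dt\le(KY+\|f\|^2)\,dt+dN,\qquad d\langle N\rangle\le K(1+\|Z\|^2)\,dt.
$$

Put $L_t=\int_0^te^{-Ks}dN_s$ and $D_t=\int_0^te^{-Ks}\|Z\|^2ds$. Then

$$
e^{-Kt}Y(t)+\tfrac{\lambda_2}2D_t\le Y(0)+\int_0^t\|f\|^2ds+L_t,\qquad\langle L\rangle_t\le1+KD_t.\tag{4.3}
$$

Let $\gamma=\lambda_2/(2K)$ and

$$
\Lambda_n=\sup_{t\ge0}\big(\gamma L_t-\tfrac12\gamma^2\langle L\rangle_t\big).
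$$

The process $\exp(\gamma L-\frac12\gamma^2\langle L\rangle)$ is a positive supermartingale starting from $1$. The maximal inequality therefore gives $\mathbb P(\Lambda_n>r)\le e^{-r}$. Finally,

$$
L_t\le\frac{\Lambda_n}\gamma+\frac\gamma2\langle L\rangle_t\le\frac{\Lambda_n}\gamma+\frac\gamma2+\frac{\lambda_2}4D_t.
$$

Inserting this in (4.3), and using $\|B\|\le\|H\|+C$, proves (4.1). ∎

**Lemma 4.2.** *For $p\ge2$, $s,t\in[0,T]$ and $y\in\mathbb Y$,*

$$
\mathbb E\|M_n(t)-M_n(s)\|^p\le C_{T,p}|t-s|^{p/2},\tag{4.4}
$$

$$
\mathbb E|\langle B_n(t)-B_n(s),y\rangle|^p+\mathbb E|\langle E_n(t)-E_n(s),y\rangle|^p\le C_{T,p}\|y\|_{\mathbb Y}^p|t-s|^{p/2}.
$$

*Proof.* By (4.1), (2.2) and $|M_n|=1$, the drift in (3.3) has norm at most $C_T(1+\Lambda_n)^{1/2}$ in $L^2(0,T;\mathbb H)$. Since $\|R_ny\|\le\|y\|_{\mathbb Y}$, the drifts in (3.4) obey the same bound in $L^2(0,T;\mathbb Y^*)$. The moments of $\Lambda_n$ are bounded uniformly in $n$. Apply the Cauchy–Schwarz inequality to the drifts. For the Itô integral, use the Burkholder–Davis–Gundy inequality and $\sum_j\|G_j(M_n)\|^2\le C$. ∎

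## 5. Tightness

Choose orthonormal bases $(e_k)$ of $\mathbb H$ and $(y_k)$ of $\mathbb K$ consisting of smooth compactly supported fields. Put

$$
\xi_n=\big(\langle M_n,e_k\rangle,\langle B_n,y_k\rangle,\langle E_n,y_k\rangle,W_k\big)_{k\ge1}.
$$

This is a random element of the Polish space $\mathcal S=C([0,\infty);\mathbb R^4)^{\mathbb N}$, where each factor has the topology of locally uniform convergence.

**Lemma 5.1.** *The laws of $(\xi_n,\Lambda_n)$ are tight on $\mathcal S\times\mathbb R$.*

*Proof.* For each $k$, the $k$-th components are tight by Lemma 4.2 with $p=4$ and Lemma A.2. The variables $\Lambda_n$ are tight by Proposition 4.1. On a countable product, tightness of each marginal implies tightness, by Tychonoff's theorem. ∎

## 6. The new probability space and the limit processes

By Prokhorov's theorem we may pass to a subsequence along which $(\xi_n,\Lambda_n)$ converges in law. Lemma A.3 provides a probability space $(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbb P})$ and measure preserving maps $\phi_n:\tilde\Omega\to\Omega$ such that

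$$
(\xi_n,\Lambda_n)\circ\phi_n\longrightarrow(\tilde\xi,\tilde\Lambda)\qquad\text{almost surely}.\tag{6.1}
$$

The portmanteau theorem gives $\tilde{\mathbb P}(\tilde\Lambda>r)\le e^{-r}$.

Write $\tilde M_n=M_n\circ\phi_n$, and similarly for the other objects. In particular $\tilde W^n=W\circ\phi_n$. Composition with $\phi_n$ preserves expectations and almost sure statements. After removing a null set, we may therefore assume that (6.1), (4.1), (3.4) and $|\tilde M_n|=1$ hold at every point of $\tilde\Omega$.

In the next two lemmas this point is fixed. The sequence $\tilde\Lambda_n$ converges, so **the left side of (4.1) is bounded in $n$**. We use the following consequence of dominated convergence:

$$
\text{if }|u_n|\le1,\ u_n\to u\text{ in }L^2\text{ and }a\in L^2,\text{ then }a\times u_n\to a\times u\text{ in }L^2.\tag{6.2}
$$

**Lemma 6.1.** *There are $\tilde M,\tilde B,\tilde E$ such that, for every $t\ge0$,*

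$$
\tilde M_n(t)\to\tilde M(t)\ \text{ and }\ J_n\tilde M_n(t)\to\tilde M(t)\ \text{ in }\mathbb H,\qquad J_n\tilde M_n(t)\rightharpoonup\tilde M(t)\ \text{ in }\mathbb V,
$$

$$
\tilde B_n(t)\rightharpoonup\tilde B(t)\ \text{ and }\ \tilde E_n(t)\rightharpoonup\tilde E(t)\ \text{ in }\mathbb K.
$$

*We have $|\tilde M(t)|=1$ a.e., and*

$$
\sup_{t\le T}\big(\|\tilde M\|_{\mathbb V}^2+\|\tilde B\|^2+\|\tilde E\|^2\big)\le C_T(1+\tilde\Lambda).\tag{6.3}
$$

*The path $\tilde M$ is continuous in $\mathbb H$, and $\tilde B,\tilde E$ are weakly continuous in $\mathbb K$.*

*Proof.* The sequences $\tilde M_n(t)$, $\tilde B_n(t)$, $\tilde E_n(t)$ are bounded in $L^2$ and their coordinates converge. Hence they converge weakly, and the coordinates of the limits are components of $\tilde\xi(t)$.

Put $v_n=J_n\tilde M_n(t)$. By (3.1) and (4.1), the quantity

$$
\|\nabla v_n\|^2+n\|\tilde M_n(t)-v_n\|^2
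$$

is bounded. So $\tilde M_n(t)-v_n\to0$ in $\mathbb H$, and $v_n\rightharpoonup\tilde M(t)$ in $\mathbb V$. By Rellich's theorem, $v_n$ converges strongly in $L^2$ on every ball contained in $\mathcal D$. Since $|v_n|\le1$ and $\mathcal D$ has finite measure, it converges strongly in $\mathbb H$. Then so does $\tilde M_n(t)$, which gives $|\tilde M(t)|=1$.

Estimate (6.3) follows from (4.1) by weak lower semicontinuity. The three paths are locally bounded and have continuous coordinates, so they are weakly continuous. As $\|\tilde M(t)\|$ is constant, $\tilde M$ is strongly continuous. ∎

**Lemma 6.2.** *For a.e. $t$ we have $\tilde Z(t):=\tilde M(t)\times\tilde\rho(t)\in\mathbb H$. For every $T$,*

$$
\tilde Z_n\rightharpoonup\tilde Z\quad\text{and}\quad\tilde M_n\times\tilde Z_n\rightharpoonup\tilde M\times\tilde Z\qquad\text{in }L^2(0,T;\mathbb H),
$$

*and*

$$
\int_0^T\|\tilde Z\|^2dt\le C_T(1+\tilde\Lambda).\tag{6.4}
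$$

*Proof.* Let $w\in\mathbb V_b$ and $v_n=J_n\tilde M_n$. Lemma 3.1(b) gives, at every time,

$$
\langle\tilde Z_n,w\rangle=\langle\tilde B_n-\varphi'(\tilde M_n),w\times\tilde M_n\rangle-\sum_i\langle\partial_iv_n,\partial_iw\times v_n\rangle.
$$

In each product the first factor converges weakly, by Lemma 6.1, and the second converges strongly, by (6.2). So the right side tends to $\ell(\tilde M,\tilde B;w)$ at every time. It is also bounded uniformly in $n$ and $t\le T$.

The sequence $\tilde Z_n$ is bounded in $L^2(0,T;\mathbb H)$. Let $Z$ be the weak limit of a subsequence. Integrating over arbitrary time intervals shows that

$$
\langle Z(t),w\rangle=\ell(\tilde M(t),\tilde B(t);w)\qquad\text{for a.e. }t.
$$

Let $w$ range over a countable subset of $\mathbb V_b$ that is dense in $\mathbb V$. By continuity in $w$, for a.e. $t$ the identity holds for all $w\in\mathbb V$. Thus $Z=\tilde M\times\tilde\rho$, and the whole sequence converges weakly. Lower semicontinuity gives (6.4).

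Finally, let $u\in L^2(0,T;\mathbb H)$. Applying (6.2) on $(0,T)\times\mathcal D$, we get

$$
\int_0^T\langle\tilde M_n\times\tilde Z_n,u\rangle\,dt=\int_0^T\langle\tilde Z_n,u\times\tilde M_n\rangle\,dt\longrightarrow\int_0^T\langle\tilde Z,u\times\tilde M\rangle\,dt=\int_0^T\langle\tilde M\times\tilde Z,u\rangle\,dt.\qquad∎
$$

Let $\tilde W=(\tilde W_j)$ be the components of $\tilde\xi$ that are the limits of $\tilde W^n$. Let $\tilde{\mathbb F}$ be the usual augmentation of the filtration generated by $\tilde\xi$.

**Lemma 6.3.** *The $\tilde W_j$ are independent $\tilde{\mathbb F}$-Wiener processes. The processes $\tilde M,\tilde B,\tilde E$ are progressively measurable in $\mathbb V,\mathbb K,\mathbb K$, and $\tilde M$ satisfies (4.4).*

*Proof.* Fix $s$. The process $W(s+\cdot)-W(s)$ is a sequence of independent Wiener processes, and it is independent of the stopped path $\xi_n(\cdot\wedge s)$. Both objects are continuous functions of $\xi_n$, so these properties pass to the limit in law. They are preserved by the usual augmentation.

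The coordinates of $\tilde M,\tilde B,\tilde E$ are continuous and adapted, hence progressively measurable. The coordinate functionals span dense subspaces of $\mathbb V^*$ and $\mathbb K^*$, so Pettis' theorem applies. Estimate (4.4) passes to $\tilde M$ by Fatou's lemma. ∎

We set $\tilde Z=0$ wherever $\tilde M\times\tilde\rho\notin\mathbb H$. Then $\tilde Z$ is progressively measurable too, since it is determined by countably many of the processes $\ell(\tilde M,\tilde B;w)$.

## 7. Existence of a weak solution

**Proposition 7.1.** *The processes $\tilde M,\tilde B,\tilde E,\tilde W$ satisfy (2.3)–(2.6).*

*Proof.* Fix $t>0$.

**Step 1: the drift.** Define

$$
I_n=M_n(t)-M_0-\int_0^t\big[\lambda_1Z_n-\lambda_2M_n\times Z_n+S(M_n)\big]ds,
$$

and define $\tilde I$ by the same formula with $\tilde M,\tilde Z$ in place of $M_n,Z_n$. By Lemmas 6.1 and 6.2 and by (2.2), $I_n\circ\phi_n\rightharpoonup\tilde I$ in $\mathbb H$ at every point of $\tilde\Omega$.

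**Step 2: the stochastic integral.** For $k\ge1$ put $t_i=it/k$ and

$$
\Sigma_k(M,W)=\sum_{j=1}^k\sum_{i=0}^{k-1}G_j(M(t_i))\big(W_j(t_{i+1})-W_j(t_i)\big).
$$

Let $M$ be any continuous adapted process in $\mathbb H$ that has unit length and satisfies (4.4). The Itô isometry and (2.2) give

$$
\mathbb E\Big\|\sum_j\int_0^tG_j(M)\,dW_j-\Sigma_k(M,W)\Big\|^2\le C_t\Big(\frac1k+\sum_{j>k}\kappa_j^2\Big)=:\varepsilon_k.\tag{7.1}
$$

Applied to $M_n$, together with (3.3), this says that $\mathbb E\|I_n-\Sigma_k(M_n,W)\|^2\le\varepsilon_k$. Compose with $\phi_n$ and let $n\to\infty$ with $k$ fixed. The finite sum $\Sigma_k(\tilde M_n,\tilde W^n)$ converges in $\mathbb H$ to $\Sigma_k(\tilde M,\tilde W)$. Step 1, weak lower semicontinuity and Fatou's lemma therefore give

$$
\tilde{\mathbb E}\|\tilde I-\Sigma_k(\tilde M,\tilde W)\|^2\le\varepsilon_k.
$$

By Lemma 6.3, estimate (7.1) also applies to $(\tilde M,\tilde W)$. Since $\varepsilon_k\to0$, we conclude that

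$$
\tilde I=\sum_j\int_0^tG_j(\tilde M)\,d\tilde W_j\qquad\text{almost surely}.
$$

This is (2.6). Each of its terms lies in $L^2(\tilde\Omega;\mathbb H)$ by (2.2) and (6.4). Pairing it with $u\in\mathbb V_b$ gives (2.3), because

$$
\langle\lambda_1\tilde Z-\lambda_2\tilde M\times\tilde Z,u\rangle=\langle\tilde Z,\lambda_1u-\lambda_2u\times\tilde M\rangle=\ell(\tilde M,\tilde B;\lambda_1u-\lambda_2u\times\tilde M).
$$

**Step 3: the Maxwell equations.** For $y\in\mathbb Y$, equations (3.4) give

$$
\langle\tilde B_n(t)-P_nB_0,y\rangle=-\int_0^t\langle\tilde E_n,R_ny\rangle\,ds,
$$

$$
\langle\tilde E_n(t)-P_nE_0,y\rangle=\int_0^t\Big(\langle\tilde B_n-\overline{\tilde M_n},R_ny\rangle-\langle1_{\mathcal D}\tilde E_n+\overline f,P_ny\rangle\Big)ds.
$$

Here $R_ny\to\nabla\times y$ and $P_ny\to y$ strongly in $\mathbb K$. Lemma 6.1 and dominated convergence yield (2.4) and (2.5), for all $t$ and $y$, at every point of $\tilde\Omega$. ∎

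## 8. Further regularity of the weak solution

**Lemma 8.1.** *Put $b=\tilde B-\varphi'(\tilde M)$. Almost surely, for a.e. $t$, as functionals on $\mathbb V_b$,*

$$
\Delta\tilde M=-|\nabla\tilde M|^2\tilde M-\tilde M\times(\tilde Z-\tilde M\times b).\tag{8.1}
$$

*In particular, $\Delta\tilde M\in L^1(\tilde\Omega;L^1(0,T;\mathbb L^1))$.*

*Proof.* Fix a time at which $\tilde M\times\tilde\rho\in\mathbb H$. For $u\in\mathbb V_b$ take $w=u\times\tilde M$. Since $|\tilde M|=1$, we have $w\times\tilde M=(u\cdot\tilde M)\tilde M-u$ and $\tilde M\cdot\partial_i\tilde M=0$. By (2.1),

$$
\begin{aligned}
\langle\tilde M\times\tilde Z,u\rangle=\langle\tilde Z,w\rangle&=\langle b,w\times\tilde M\rangle-\langle\nabla\tilde M,\nabla(w\times\tilde M)\rangle\\
&=\langle\tilde M\times(\tilde M\times b),u\rangle-\int_{\mathcal D}|\nabla\tilde M|^2\,\tilde M\cdot u\,dx+\langle\nabla\tilde M,\nabla u\rangle.
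\end{aligned}
$$

This is (8.1). It gives

$$
\|\Delta\tilde M\|_{\mathbb L^1}\le\|\nabla\tilde M\|^2+C\big(1+\|\tilde Z\|+\|\tilde B\|\big),
$$

and the right side is integrable over $\tilde\Omega\times(0,T)$ by (6.3) and (6.4). ∎

**Lemma 8.2.** *Almost surely, $\tilde M\in C^\theta([0,T];\mathbb H)$ for all $\theta<\frac12$ and all $T$.*

*Proof.* The process $\tilde M$ is continuous and satisfies (4.4) for every $p\ge2$. Apply Lemma A.2 with integers $p,T\to\infty$. ∎

## 9. Proof of the main result

*Proof of Theorem 2.6.* Lemma 6.3 and Proposition 7.1 give a weak martingale solution.

(i) The tail bound for $\tilde\Lambda$ implies $\tilde{\mathbb E}e^{\tilde\Lambda/2}\le2$. The exponential moment therefore follows from (6.3) and (6.4). The statement on $\Delta\tilde M$ is Lemma 8.1.

(ii) This is Proposition 7.1. Equations (2.4) and (2.5), holding for all $y\in\mathbb Y$, are the Maxwell equations in $\mathbb Y^*$.

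(iii) This is part of Lemma 6.1.

(iv) This is Lemma 8.2. ∎

## Appendix: standard results

The first result is used in Lemma 3.3 and Proposition 4.1.

**Lemma A.1** ([8, Chapters 4 and 7]). *Let $\mathbb X$ be a separable Hilbert space and let $F\in L^2_{\rm loc}([0,\infty);\mathbb X)$. Let $b:\mathbb X\to\mathbb X$ have linear growth and be Lipschitz on bounded sets. Let $\sigma_j:\mathbb X\to\mathbb X$ satisfy*

$$
\sum_j\|\sigma_j(0)\|^2<\infty,\qquad\sum_j\|\sigma_j(x)-\sigma_j(x')\|^2\le C\|x-x'\|^2.
$$

*Then, for each initial value in $\mathbb X$, the equation*

$$
dX=(b(X)+F)\,dt+\sum_j\sigma_j(X)\,dW_j
$$

*has a unique continuous adapted solution on $[0,\infty)$. For every bounded symmetric operator $Q$,*

$$
d\langle QX,X\rangle=2\langle QX,dX\rangle+\sum_j\langle Q\sigma_j(X),\sigma_j(X)\rangle\,dt.
$$

Existence is the usual theorem for Lipschitz coefficients, applied to $X-\int_0^\cdot F\,ds$ with $b$ truncated outside a ball. Linear growth bounds $\mathbb E\sup_{t\le T}\|X\|^2$ independently of the ball, so the truncation can be removed.

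The next result is used in Lemmas 5.1 and 8.2.

**Lemma A.2** (Kolmogorov; [14, Theorem 3.23 and Corollary 16.9]). *Let $p>2$. Let $X_n$ be continuous processes in a separable Hilbert space such that, for all $n$ and $T$,*

$$
\mathbb E\|X_n(t)-X_n(s)\|^p\le C_T|t-s|^{p/2},\qquad s,t\le T.
$$

*Then their paths are almost surely locally Hölder continuous of every order below $\frac12-\frac1p$. If the space is $\mathbb R^d$ and the $X_n(0)$ are uniformly bounded, their laws are tight on $C([0,\infty);\mathbb R^d)$.*

The last result, used in Section 6, is Dudley's form of the Skorokhod representation theorem.

**Lemma A.3** ([9, Theorem 3.5.1]; [18, Theorem 1.10.4 and Addendum 1.10.5]). *Let $\zeta_n$ be random elements of a Polish space, defined on $(\Omega,\mathcal F,\mathbb P)$ and converging in law. Then there are a probability space $(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbb P})$, a random element $\tilde\zeta$ on it, and measurable maps $\phi_n:\tilde\Omega\to\Omega$ with $\tilde{\mathbb P}\circ\phi_n^{-1}=\mathbb P$, such that $\zeta_n\circ\phi_n\to\tilde\zeta$ almost surely.*
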